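\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\DD}{\mathbb{D}_{1,2}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ftn}{\mathcal{F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Exact conditions for the Malliavin smoothness of H\"older continuous and $BV$ functionals of a L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be an arbitrary real L\'evy process. We find necessary and sufficient conditions for $f(X_1)$ to lie in $\DD$, or in any of the spaces $(L_2(\PP),\DD)_{\theta,q}$, for all bounded $\alpha$-H\"older functions $f$, and likewise for all $f$ of bounded variation. No density is assumed. We also characterize the fractional smoothness of a single $f(X_1)$ by a modulus of continuity of $f$. This characterization holds for every L\'evy process if $f$ is bounded and monotone, and for every bounded Borel function $f$ if $X$ satisfies a coupling condition.
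\smallskip

\noindent Keywords: L\'evy process, Malliavin calculus, real interpolation, concentration function

\noindent AMS Subject Classification: 60G51, 60H07, 46B70
\end{abstract}

\section{Introduction}

Let $X$ be a real L\'evy process with Gaussian coefficient $\sigma\geq0$ and L\'evy measure $\nu$, and let $\DD$ be the Malliavin Sobolev space of its It\^o chaos. We ask when $f(X_1)$ belongs to $\DD$ or to one of the real interpolation spaces
\[
 \BB^\theta_q:=(L_2(\PP),\DD)_{\theta,q},\qquad \theta\in(0,1),\ q\in[1,\infty].
\]

For the Brownian motion the answer is given by Gaussian Besov spaces (S.~Geiss and Hujo \cite{GH}). For compound Poisson processes and $q=2$ it is given by weighted $L_2$-spaces (Laukkarinen \cite{L17}). The work closest to ours is Laukkarinen \cite{L20}. It treats pure jump processes, with $f$ either in the space $C_b^\alpha$ of bounded H\"older functions or in the space $NBV$ of normalized functions of bounded variation. Put $m_\xi=\int(|x|^\xi\wedge1)\nu(\ud x)$. By \cite[Theorem 5]{L20}, for $\alpha\le\theta$,
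\[
 m_{2\alpha/\theta}<\infty\ \Longrightarrow\ f(X_1)\in\BB^\theta_\infty\ \ \forall f\in C_b^\alpha\ \Longrightarrow\ m_{2\alpha/\theta+\varepsilon}<\infty\ \ \forall\varepsilon>0,
\]
where the second implication needs a lower bound on the densities of $X_t$. By \cite[Theorem 7]{L20} the same holds for $NBV$, with $1$ in place of $2\alpha$, if in addition $X_1$ has a bounded density. The gap between the two conditions is closed there for symmetric stable processes.

We close this gap for all L\'evy processes and all $(\theta,q)$, and we remove the assumptions on densities. The conditions involve the tail of $\nu$ and Pruitt's function \cite{Pruitt},
\[
 \bar\nu(r):=\nu(\{|x|>r\}),\qquad h(r):=\frac{\sigma^2}{r^2}+\int_\RR\Big(\frac{x^2}{r^2}\wedge1\Big)\nu(\ud x).
\]
Write $L_q^*:=L_q((0,1),\ud r/r)$. Theorem \ref{th:H_frac} states that
\[
 f(X_1)\in\BB^\theta_q\text{ for all }f\in C_b^\alpha\quad\text{if and only if}\quad r^\alpha h(r)^{\theta/2}\in L_q^*,
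\]
and that one fixed test function decides the matter for every process. For $\theta>\alpha$ the condition forces $\sigma=0$, and $h$ may then be replaced by $\bar\nu$. Thus the exact condition for $q=\infty$ is $\bar\nu(r)=O(r^{-2\alpha/\theta})$ as $r\to0$, while $m_{2\alpha/\theta}<\infty$ is the exact condition for $q=2/\theta$. Theorem \ref{th:H_first} removes the density assumption from the first order result \cite[Theorem 3(d)]{L20}.

For functions of bounded variation the local concentration of $X_1$ matters as well. With the Lorentz spaces $L_{2,q}(\PP)$, Theorem \ref{th:BV_frac} gives for each $a\in\RR$ that
\[
 \one_{[a,\infty)}(X_1)\in\BB^\theta_q\quad\text{if and only if}\quad h(|X_1-a|)^{\theta/2}\in L_{2,q}(\PP).
\]
All of $NBV$ is mapped into $\BB^\theta_q$ exactly when this holds uniformly in $a$. For $q=\infty$ this means
\[
 \sup_{r>0}Q(r)h(r)^\theta<\infty,\qquad\text{where}\quad Q(r):=\sup_{a\in\RR}\PP(|X_1-a|\le r).
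\]
Theorem \ref{th:BV_first} is the corresponding result for $\DD$. One consequence is that
\begin{equation}\label{eq:universal}
 \|f(X_1)\|_{\BB^{1/2}_\infty}\le c\,\|f\|_{BV}
\end{equation}
for every L\'evy process, with an absolute constant $c$. This order of smoothness was obtained for bounded densities by C.~Geiss, S.~Geiss and Laukkarinen \cite[Section 4.2]{GGL}, who also use $Q$ in their upper estimates. Theorem \ref{th:sharp} shows that the order $(1/2,\infty)$ cannot be improved even among processes with Blumenthal--Getoor index $0$. So the moment conditions of \cite{L20} alone cannot settle the $BV$ case.

Behind the fractional results is Theorem \ref{th:criterion}, which compares the smoothness of a single bounded $f(X_1)$ with the modulus
\[
 \omega_f(r):=\sup_{|z|\le r}\|f(X_1+z)-f(X_1)\|_{L_2(\PP)}.
\]
The criterion is always sufficient. It is necessary if $f$ is monotone, and it is necessary for all bounded $f$ under a coupling condition \ref{C} on $X$. For instance, if $h(r)$ is comparable to $r^{-\beta}$ near $0$, then for every bounded Borel function $f$
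\[
 f(X_1)\in\BB^\theta_q\quad\text{if and only if}\quad r^{-\beta\theta/2}\omega_f(r)\in L_q^*
\]
(Corollary \ref{cor:stable}). For non-monotone $f$ some condition on $X$ is unavoidable (Theorem \ref{th:nonmonotone}). We do not claim that \ref{C} is the weakest one.

Several ideas are borrowed. The upper estimate uses smoothing of $f$, as do \cite{GGL,L20}, and the lower estimates start from the conditional variance used in \cite{GH} and \cite[Lemma 9]{L20}. The averaging over blocks in Lemma \ref{lem:blocks} is modelled on Peres' proof of the noise stability of weighted majority \cite{Peres}. Inequality \eqref{eq:universal} is the counterpart on the L\'evy space of his theorem and of its extension to product measures \cite{BOW}. Total variation bounds similar to \ref{C} were proved by Schilling, Sztonyk and Wang \cite{SSW}, and were used by S.~Geiss and Nguyen \cite{GN} for $L_\infty$ and BMO estimates of gradients of H\"older functionals.

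\subsection{Motivation}

Both parameters of $\BB^\theta_q$ have a meaning in the discretization of stochastic integrals. For the integrals studied in \cite{GH,GGL}, the case $q=\infty$ corresponds to the error rate $n^{-\theta/2}$ on $n$ equidistant points. The case $q=2$ corresponds to the optimal rate $n^{-1/2}$ on nets that are refined towards the terminal time according to $\theta$. The Blumenthal--Getoor index does not distinguish these cases at the critical $\theta$. The conditions below do.

\section{Preliminaries}\label{sec:prelim}

The process $X$ has c\`adl\`ag paths and generates the $\sigma$-algebra of the complete space $(\Omega,\ftn,\PP)$. Its augmented filtration is $(\ftn_t)$, its jump measure is $N$, and $\EE e^{iuX_t}=e^{-t\psi(u)}$ with
\[
 \psi(u)=-i\gamma u+\frac{\sigma^2u^2}{2}+\int_\RR\big(1-e^{iux}+iux\one_{\{|x|\le1\}}\big)\nu(\ud x).
\]
The triplet $(\gamma,\sigma,\nu)$ is arbitrary. We write $\|\cdot\|_2$ for the norm of $L_2(\PP)$ and $\|f\|_\infty=\sup|f|$. The letter $c$ denotes positive constants that may change from line to line, and $A\sim B$ means $A/c\le B\le cA$.

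\subsection{The chaos decomposition and the space $\DD$}

By It\^o \cite{Ito}, every $F\in L_2(\PP)$ is an orthogonal sum $F=\sum_{n\geq0}F_n$ of multiple integrals $F_n$ of order $n$. The space $\DD$ consists of those $F$ for which $\|F\|_{\DD}^2:=\sum_n(n+1)\|F_n\|_2^2$ is finite. We use two known facts about a bounded Borel function $f$.

First, if $\sigma=0$, then
\begin{equation}\label{eq:norm}
 \|f(X_1)\|_{\DD}^2=\|f(X_1)\|_2^2+\int_\RR\|f(X_1+x)-f(X_1)\|_2^2\,\nu(\ud x),
\end{equation}
where both sides may be infinite. If $\sigma>0$ and $f$ is smooth with bounded derivatives, then \eqref{eq:norm} holds with the additional term $\sigma^2\|f'(X_1)\|_2^2$ on the right. See \cite{SUV,GL,GS}. Since $\Var F\le\sum_n n\|F_n\|_2^2$, formula \eqref{eq:norm} contains the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
 \Var f(Z)\le\int_\RR\EE(f(Z+x)-f(Z))^2\,\nu_Z(\ud x)
\end{equation}
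for compound Poisson variables $Z$ with L\'evy measure $\nu_Z$.

Second, the kernels of $F=f(X_1)$ depend on the time variables only through the factor $\one_{[0,1]^n}$ (see \cite{BG}; this is explicit for $f(x)=e^{iux}$ and extends by density). As in \cite[Lemma 1]{L20}, it follows for $s\in(0,1]$ that
\begin{equation}\label{eq:V}
 V_f(s):=\big\|F-\EE[F|\ftn_{1-s}]\big\|_2^2=\sum_{n\geq1}\big(1-(1-s)^n\big)\|F_n\|_2^2 .
\end{equation}
By independence of the increments, $V_f(s)=\int\Var f(y+X_s)\,\PP_{X_{1-s}}(\ud y)$.

\subsection{Interpolation and fractional smoothness}

For $F\in L_2(\PP)$ and $t>0$ let
\[
 K(F,t):=\inf_{G\in\DD}\big(\|F-G\|_2+t\|G\|_{\DD}\big).
\]
The norm of the Banach space $\BB^\theta_q$ is the norm of $t^{-\theta}K(F,t)$ in $L_q((0,\infty),\ud t/t)$; see \cite{BL}. Throughout, $\theta\in(0,1)$ and $q\in[1,\infty]$. The function $K(F,\cdot)$ is nondecreasing and equals $\|F\|_2$ on $[1,\infty)$. Hence
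\begin{equation}\label{eq:discrete}
 \|F\|_{\BB^\theta_q}\sim\big\|\big(2^{n\theta}K(F,2^{-n})\big)_{n\geq0}\big\|_{\ell_q}
\end{equation}
with a constant depending only on $(\theta,q)$. The square root of the series in \eqref{eq:V} defines a seminorm on $L_2(\PP)$ that is bounded both by $\|\cdot\|_2$ and by $\sqrt s\,\|\cdot\|_{\DD}$. Therefore
\begin{equation}\label{eq:VK}
 V_f(s)^{1/2}\le K(f(X_1),\sqrt s),\qquad 0<s\le1 .
\end{equation}

\subsection{Pruitt's function}

We have $h=\Gamma+\bar\nu$, where
\begin{equation}\label{eq:Gamma}
 \Gamma(r):=\frac1{r^2}\Big(\sigma^2+\int_{\{|x|\le r\}}x^2\nu(\ud x)\Big),\qquad\text{and}\qquad h(r)=2\int_r^\infty\Gamma(u)\frac{\ud u}{u}
\end{equation}
by Fubini's theorem. The function $h$ is continuous, nonincreasing and vanishes at infinity, and $r^2h(r)$ is nondecreasing. Put $h(0):=h(0+)$. This value is finite exactly when $\sigma=0$ and $\nu(\RR)<\infty$. Otherwise $\Gamma>0$, and $h$ is a decreasing bijection of $(0,\infty)$. The scales
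\[
 r_n:=\sup\{r>0:h(r)\geq4^n\},\qquad n\geq0,\quad\sup\emptyset:=0,
\]
have the following properties. For $r>0$ one has $r\le r_n$ if and only if $h(r)\geq4^n$. Moreover,
\begin{equation}\label{eq:rn}
 2r_{n+1}\le r_n\qquad\text{and}\qquad h(r_n)\le4^n,\text{ with equality if }r_n>0 .
\end{equation}

The next three lemmas are proved in the Appendix. The first is classical \cite{LeCam,Esseen}.

\begin{lem}\label{lem:conc}
There is an absolute constant $c_0\geq1$ such that, for all $s,r>0$,
\[
 \sup_{a\in\RR}\PP(|X_s-a|\le r)\le c_0\,(s\,h(r))^{-1/2}.
\]
In particular, $X_1$ has no atoms if $h(0)=\infty$.
\end{lem}

\begin{lem}\label{lem:forms}
For $\alpha\in(0,1)$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
 \item $r^\alpha h(r)^{\theta/2}\in L_q^*$;
 \item $(2^{n\theta}r_n^\alpha)_{n\geq0}\in\ell_q$;
 \item $(2^{-\alpha k}\Gamma(2^{-k})^{\theta/2})_{k\geq0}\in\ell_q$.
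\end{enumerate}
If $\theta>\alpha$, they are also equivalent to
\begin{enumerate}[label=(\roman*),start=4]
 \item $\sigma=0$ and $r^\alpha\bar\nu(r)^{\theta/2}\in L_q^*$.
\end{enumerate}
\end{lem}

\subsection{Assumptions}

None of the following conditions is in force unless it is named. The first three are those of \cite{L20}.
\begin{enumerate}[label=(\textbf{A\arabic*})]
 \item\label{A1} The law of $X_1$ has a bounded density.
 \item\label{A2} The law of $X_1$ has a density that is bounded away from $0$ on some interval.
 \item\label{A3} For some $t_0<1$ the laws of $X_t$, $t\in[t_0,1]$, have densities with a common positive lower bound on a common interval.
\end{enumerate}
Let $d_{TV}(Y,Z):=\sup_B|\PP(Y\in B)-\PP(Z\in B)|$. Our coupling condition is:
\begin{enumerate}[label=(\textbf{C})]
 \item\label{C} There is $L\geq1$ such that $d_{TV}(X_s,X_s+z)\le\frac12$ whenever $s\in(0,1]$, $z\neq0$ and $s\,h(|z|)\geq L$.
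\end{enumerate}

\begin{lem}\label{lem:feller}
If there are $A,R_0>0$ with $0<h(r)\le A\,\Gamma(r)$ for $0<r\le R_0$, then \ref{C} holds.
\end{lem}

\section{The modulus of continuity and fractional smoothness}\label{sec:criterion}

For a bounded Borel function $f$ we define the seminorm
\[
 [f]_{\theta,q}:=\big\|\big(2^{n\theta}\omega_f(r_n)\big)_{n\geq0}\big\|_{\ell_q}\in[0,\infty].
\]

\begin{thm}\label{th:criterion}
Let $f$ be a bounded Borel function.
\begin{enumerate}[label=(\alph*)]
 \item One has $\|f(X_1)\|_{\BB^\theta_q}\le c\,(\|f\|_\infty+[f]_{\theta,q})$.
 \item If $f$ is monotone, then $[f]_{\theta,q}\le c\,(\|f\|_\infty+\|f(X_1)\|_{\BB^\theta_q})$.
 \item Under \ref{C}, the inequality in (b) holds without monotonicity.
\end{enumerate}
The constants depend only on $(\theta,q)$, and in (c) also on $L$.
\end{thm}

For (b) and (c) we need to bound $\omega_f$ by $V_f$. Such a bound is easy to obtain on an event that restricts the last increment of $X$. The following lemma removes the restriction, and it takes the place of a lower bound on densities.

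\begin{lem}\label{lem:blocks}
Let $m\geq1$ be an integer and $Y:=X_1-X_{1-1/m}$. Let $w:\RR\to[0,1]$ be a Borel function with $p:=\EE w(Y)>0$. Then every bounded Borel function $\Phi\geq0$ satisfies
\[
 \EE\Phi(X_1)\le\frac2p\,\EE[\Phi(X_1)w(Y)]+\frac{4\|\Phi\|_\infty}{pm}.
\]
\end{lem}

\begin{proof}
Let $Y_i=X_{i/m}-X_{(i-1)/m}$ and $W=\frac1m\sum_{i=1}^mw(Y_i)$. The $Y_i$ are i.i.d.\ with sum $X_1$, so that $\EE[\Phi(X_1)W]=\EE[\Phi(X_1)w(Y)]$. Since $\EE W=p$ and $\Var W\le p/m$, Chebyshev's inequality gives $\PP(W<p/2)\le4/(pm)$. It remains to take expectations in
\[
 \Phi(X_1)\le\tfrac2p\,\Phi(X_1)W+\|\Phi\|_\infty\one_{\{W<p/2\}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:criterion}]
(a) Put $\omega_k=\omega_f(r_k)$ for $k\geq0$ and $\omega_{-1}=\omega_{-2}=2\|f\|_\infty$. By \eqref{eq:rn}, $\omega_f(2r_k)\le\omega_{k-1}$ for $k\geq0$. Fix $n\geq0$ and write $r=r_n$. Let $\phi$ be a fixed smooth probability density supported in $[-1,1]$ and let
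\[
 g(y):=\int f(y-rz)\phi(z)\,\ud z .
\]
If $r>0$, then $g$ is smooth with bounded derivatives. If $r=0$, then $\sigma=0$ and $g=f$. In both cases we may compute $\|g(X_1)\|_{\DD}$ by \eqref{eq:norm}, with the Gaussian term when $\sigma>0$.

Minkowski's inequality gives $\|g(X_1+x)-f(X_1)\|_2\le\omega_f(|x|+r)$ for all $x$. Thus $\|g(X_1)-f(X_1)\|_2\le\omega_n$, and
\[
 \|g(X_1+x)-g(X_1)\|_2\le2\omega_f(2|x|)\qquad\text{for }|x|>r .
\]
The set $\{|x|>r\}$ is the union of $S_0=\{|x|>r_0\}$ and $S_k=\{r_k<|x|\le r_{k-1}\}$, $1\le k\le n$. We have $\nu(S_k)\le h(r_k)\le4^k$, and $\omega_f(2|x|)\le\omega_{k-2}$ on $S_k$. Hence
\[
 \int_{\{|x|>r\}}\|g(X_1+x)-g(X_1)\|_2^2\,\nu(\ud x)\le4\sum_{k=0}^n4^k\omega_{k-2}^2 .
\]
If $r>0$, we also need the small jumps. Since $\int\phi'=0$,
\[
 g'(X_1+y)=\frac1r\int\big(f(X_1+y-rz)-f(X_1)\big)\phi'(z)\,\ud z ,
\]
so that $\|g'(X_1+y)\|_2\le c\,\omega_{n-1}/r$ for $|y|\le r$. Integrating in $y$, we obtain
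\[
 \sigma^2\|g'(X_1)\|_2^2+\int_{\{|x|\le r\}}\|g(X_1+x)-g(X_1)\|_2^2\,\nu(\ud x)\le c\,\Gamma(r)\,\omega_{n-1}^2\le c\,4^n\omega_{n-1}^2 .
\]
Together with $\|g(X_1)\|_2\le\omega_{-2}$, these bounds yield
\[
 2^{n\theta}K(f(X_1),2^{-n})\le c\sum_{k=-2}^n2^{-(1-\theta)(n-k)}\,2^{k\theta}\omega_k .
\]
The right-hand side is a convolution with a summable sequence, so (a) follows from \eqref{eq:discrete} and Young's inequality.

(b) and (c). In case (b) put $L=9c_0^2$. We claim that in both cases, for integers $m\geq1$ and $z\neq0$ with $h(|z|)\geq Lm$,
\begin{equation}\label{eq:key}
 \|f(X_1+z)-f(X_1)\|_2^2\le36\,V_f(1/m)+48\,\|f\|_\infty^2/m .
\end{equation}
Let $S=X_{1-1/m}$, $Y=X_1-S$ and $\Phi(y)=(f(y+z)-f(y))^2\le4\|f\|_\infty^2$. By Lemma \ref{lem:blocks} it is enough to find $w:\RR\to[0,1]$ with
\begin{equation}\label{eq:w}
 \EE w(Y)\geq\tfrac13\qquad\text{and}\qquad\EE[\Phi(X_1)w(Y)]\le6\,V_f(1/m).
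\end{equation}

Let $f$ be monotone. Passing to $-X$ and $f(-\,\cdot)$ if necessary, we may assume $z>0$. Choose $b$ with $\PP(Y<b)\le\frac13\le\PP(Y\le b)$ and let $w=\one_{(-\infty,b]}$. Lemma \ref{lem:conc} gives $\PP(b\le Y\le b+z)\le\frac13$, hence $\PP(Y>b+z)\geq\frac13$. Let $Y'$ be a copy of $Y$ independent of $X$, on an extension of the probability space. On $\{Y\le b,\ Y'>b+z\}$ we have $X_1\le X_1+z\le S+Y'$. By monotonicity,
\[
 \tfrac13\,\EE[\Phi(X_1)w(Y)]\le\EE\big(f(S+Y')-f(S+Y)\big)^2=2V_f(1/m),
\]
which is \eqref{eq:w}.

Now assume \ref{C}. The measure $\tau=\PP_Y\wedge\PP_{Y-z}$ has mass at least $\frac12$. Let $w=\ud\tau/\ud\PP_Y$ and $M=\EE[f(X_1)|S]$. Then
\begin{align*}
 \EE[\Phi(X_1)w(Y)]&=\EE\int\big(f(S+y+z)-f(S+y)\big)^2\tau(\ud y)\\
 &\le2\,\EE\int\big(f(S+y+z)-M\big)^2\PP_{Y-z}(\ud y)\\
 &\qquad+2\,\EE\int\big(f(S+y)-M\big)^2\PP_Y(\ud y)=4V_f(1/m),
\end{align*}
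and \eqref{eq:w} holds again.

Finally, fix $n_0$ with $4^{n_0}\geq L$. Taking $m=4^n$ in \eqref{eq:key} and using \eqref{eq:VK}, we get
\[
 \omega_f(r_{n+n_0})\le6K(f(X_1),2^{-n})+7\cdot2^{-n}\|f\|_\infty,\qquad n\geq0 .
\]
We multiply by $2^{n\theta}$ and apply \eqref{eq:discrete}. The first $n_0$ terms of $[f]_{\theta,q}$ are covered by $\omega_f\le2\|f\|_\infty$.
\end{proof}

\section{H\"older continuous functions}\label{sec:holder}

Let $\alpha\in(0,1)$. The space $C_b^\alpha$ consists of the bounded functions $f$ with $|f(x)-f(y)|\le c|x-y|^\alpha$ for some $c$ and all $x,y$.

\begin{definition}
A function $g\in C_b^\alpha$ is \emph{rough} if there are $\kappa,\rho>0$ such that $\max_Ig-\min_Ig\geq\kappa|I|^\alpha$ for all compact intervals $I$ of length $|I|\le\rho$.
\end{definition}

The functions $g^{\alpha,\ell}(x)=\sum_{n\geq\ell}2^{-\alpha n}\operatorname{dist}(2^nx,\mathbb Z)$, which lie in $C_b^\alpha$ by \cite[Lemma 4]{L20}, are rough. Indeed, an interval $I$ with $0<|I|\le2^{-\ell}$ contains a dyadic interval of length $2^{-n}\geq|I|/4$, where $n\geq\ell$. On it the terms of index less than $n$ are affine, and those of index greater than $n$ vanish at the midpoint and at the endpoints. So the value at the midpoint exceeds the mean of the values at the endpoints by $2^{-\alpha n-1}\geq|I|^\alpha/8$.

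A rough function has a large variance under every infinitely divisible law of the following kind, however singular that law is.

\begin{lem}\label{lem:variance}
Let $g\in C_b^\alpha$ be rough. There are $c_1,\rho_1>0$, depending only on $g$, such that the following holds for $0<r\le\rho_1$.
\begin{enumerate}[label=(\alph*)]
 \item If $Z$ is infinitely divisible with variance $r^2$ and its L\'evy measure is carried by $[-r,r]$, then $\Var g(Z)\geq c_1r^{2\alpha}$.
 \item If $\Gamma(r)\geq1$, then $V_g(1/\Gamma(r))\geq c_1r^{2\alpha}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Otherwise there are $\varepsilon_j\to0$ and variables $Z_j$ as in (a), with $r=\varepsilon_j$, such that $\varepsilon_j^{-2\alpha}\Var g(Z_j)\to0$. Put
\[
 y_j=\EE Z_j,\qquad U_j=\frac{Z_j-y_j}{\varepsilon_j},\qquad g_j(x)=\frac{g(y_j+\varepsilon_jx)-g(y_j)}{\varepsilon_j^{\alpha}},
\]
so that $\Var g_j(U_j)\to0$. There are probability measures $\tau_j$ on $[-1,1]$ with
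\[
 \EE e^{iuU_j}=\exp\int\frac{e^{iux}-1-iux}{x^2}\,\tau_j(\ud x),
\]
where the integrand is $-u^2/2$ at $x=0$. Along a subsequence, $\tau_j$ converges weakly to a probability measure $\tau$, and so $U_j$ converges in law to the infinitely divisible variable $U$ given by $\tau$. By the Arzel\`a--Ascoli theorem we may also assume that $g_j\to g_\infty$ locally uniformly. The limit is $\alpha$-H\"older continuous on $\RR$ and satisfies
\begin{equation}\label{eq:osc}
 \max_Ig_\infty-\min_Ig_\infty\geq\kappa|I|^\alpha\qquad\text{for all compact intervals }I .
\end{equation}
Since $g_j(U_j)\to g_\infty(U)$ in law, $g_\infty(U)$ is a.s.\ constant. Hence $g_\infty$ is constant on the support $T$ of the law of $U$.

If $\tau(\{0\})>0$, then $U$ has a Gaussian component and $T=\RR$. Otherwise the support of the L\'evy measure of $U$ contains a point $d\neq0$, and then $T+d\subseteq T$. To see this, let $0<\varepsilon<|d|$ and add to $U$ an independent jump drawn from the normalized L\'evy measure on $(d-\varepsilon,d+\varepsilon)$. This raises a Poisson number of such jumps by one, so the new law is absolutely continuous with respect to the old one. Thus $\PP(|U-y-d|<2\varepsilon)>0$ for $y\in T$.

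In both cases $g_\infty$ is constant on an infinite arithmetic progression. Being H\"older continuous, it is bounded on a half line. This contradicts \eqref{eq:osc}.

(b) Let $s=1/\Gamma(r)$ and write $X_s=Z+Z'$, where $Z$ consists of the Gaussian part and the compensated jumps of size at most $r$. Then $Z$ and $Z'$ are independent and $\Var Z=sr^2\Gamma(r)=r^2$. Conditioning on $Z'$ and applying (a) to translates of $Z$, we get $\Var g(y+X_s)\geq c_1r^{2\alpha}$ for every $y$.
\end{proof}

\subsection{Smoothness of first order}

\begin{thm}\label{th:H_first}
Let $g\in C_b^\alpha$ be rough. For every L\'evy process the following are equivalent:
\begin{enumerate}[label=(\roman*)]
 \item $f(X_1)\in\DD$ for all $f\in C_b^\alpha$;
 \item $g(X_1)\in\DD$;
 \item $\sigma=0$ and $m_{2\alpha}<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (iii)$\Rightarrow$(i) is \cite[Theorem 3(c)]{L20} and is immediate from \eqref{eq:norm}. Clearly (i) implies (ii).

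Assume (ii). If $\sigma>0$, then \eqref{eq:VK} and Lemma \ref{lem:variance}(b) give for all small $r$
\[
 \|g(X_1)\|_{\DD}^2\geq\Gamma(r)V_g(1/\Gamma(r))\geq c_1\sigma^2r^{2\alpha-2},
\]
which is impossible. So $\sigma=0$. Let $A_k=\{2^{-k-1}<|x|\le2^{-k}\}$ and consider an index $k\geq0$ with $2^{-k}\le\rho_1$ and $\nu(A_k)\geq4$. Then
\[
 \lambda_k:=4^k\int_{A_k}x^2\nu(\ud x)\geq\nu(A_k)/4\geq1 .
\]
Hence $X_1$ has the law of an independent sum $Z+Z'$, where $Z$ is compound Poisson with L\'evy measure $\lambda_k^{-1}\nu|_{A_k}$ and variance $4^{-k}$. We apply Lemma \ref{lem:variance}(a) and \eqref{eq:poincare} conditionally on $Z'$ and obtain
\[
 \frac{c_1}4\,2^{-2\alpha k}\nu(A_k)\le c_12^{-2\alpha k}\lambda_k\le\int_{A_k}\|g(X_1+x)-g(X_1)\|_2^2\,\nu(\ud x).
\]
The right-hand sides are summable by \eqref{eq:norm}. All but finitely many of the remaining indices have $\nu(A_k)<4$. Thus $\sum_{k\geq0}2^{-2\alpha k}\nu(A_k)<\infty$, that is, $m_{2\alpha}<\infty$.
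\end{proof}

\subsection{Fractional smoothness}

\begin{thm}\label{th:H_frac}
Let $\alpha,\theta\in(0,1)$ and $q\in[1,\infty]$, and let $g\in C_b^\alpha$ be rough. For every L\'evy process the following are equivalent:
\begin{enumerate}[label=(\roman*)]
 \item $f(X_1)\in\BB^\theta_q$ for all $f\in C_b^\alpha$;
 \item $g(X_1)\in\BB^\theta_q$;
 \item $r^\alpha h(r)^{\theta/2}\in L_q^*$.
\end{enumerate}
If $\theta>\alpha$, they are also equivalent to
\begin{enumerate}[label=(\roman*),start=4]
 \item $\sigma=0$ and $r^\alpha\bar\nu(r)^{\theta/2}\in L_q^*$.
\end{enumerate}
\end{thm}

\begin{proof}
For $f\in C_b^\alpha$ we have $\omega_f(r)\le cr^\alpha$. So (iii) implies (i) by Lemma \ref{lem:forms} and Theorem \ref{th:criterion}(a). Clearly (i) implies (ii).

Assume (ii). Let $a_k=2^{-\alpha k}\Gamma(2^{-k})^{\theta/2}$ and, for $n\geq0$,
\[
 J_n=\{k\geq0:\ 2^{-k}\le\rho_1,\ 4^n\le\Gamma(2^{-k})<4^{n+1}\}.
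\]
Suppose that $J_n$ is nonempty, with least element $k_n$. By Lemma \ref{lem:variance}(b) and \eqref{eq:VK},
\[
 \sqrt{c_1}\,2^{-\alpha k_n}\le K\big(g(X_1),\Gamma(2^{-k_n})^{-1/2}\big)\le K(g(X_1),2^{-n}).
\]
Summing a geometric series, we get
\[
 \sum_{k\in J_n}a_k\le\frac{2^{(n+1)\theta}\,2^{-\alpha k_n}}{1-2^{-\alpha}}\le c\,2^{n\theta}K(g(X_1),2^{-n}).
\]
By \eqref{eq:discrete} the restriction of $(a_k)$ to $\bigcup_nJ_n$ is in $\ell_q$. All but finitely many of the other indices satisfy $a_k\le2^{-\alpha k}$. Thus $(a_k)\in\ell_q$. Lemma \ref{lem:forms} now gives (iii), and it also gives the equivalence with (iv).
\end{proof}

\begin{rmk}\label{rmk:cases}
Since $r^2h(r)$ is bounded on $(0,1)$, condition (iii) always holds if $\theta<\alpha$, or if $\theta=\alpha$ and $q=\infty$. For $\theta>\alpha$ and $\sigma=0$, condition (iv) reads
\[
 \sup_{0<r<1}r^{2\alpha/\theta}\bar\nu(r)<\infty\quad\text{if }q=\infty,\qquad m_{2\alpha/\theta}<\infty\quad\text{if }q=2/\theta,
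\]
because $m_\xi=\xi\int_0^1r^{\xi-1}\bar\nu(r)\,\ud r$.
\end{rmk}

\section{Functions of bounded variation}\label{sec:BV}

Let $f_a:=\one_{[a,\infty)}$. The Banach space $NBV$ consists of the functions
\begin{equation}\label{eq:mixture}
 f=\int_\RR f_a\,\mu_f(\ud a),\qquad\|f\|_{BV}=|\mu_f|(\RR),
\end{equation}
where $\mu_f$ is a finite signed measure. We start with three observations.

First, the map $f\mapsto f(X_1)$ is continuous from $NBV$ to $L_2(\PP)$. If its range lies in $\DD$ or in $\BB^\theta_q$, then by the closed graph theorem the family $(f_a(X_1))_{a\in\RR}$ is bounded in that space.

Second,
\begin{equation}\label{eq:omega_a}
 \omega_{f_a}(r)^2=\max\{\PP(a-r\le X_1<a),\ \PP(a\le X_1<a+r)\}.
\end{equation}

Third, there are always $a_*\in\RR$ and $c_*>0$ with
\begin{equation}\label{eq:heavy}
 \PP(|X_1-a_*|\le r)\geq c_*r\qquad\text{for }0<r\le1 .
\end{equation}
To find $a_*$, start from a closed unit interval of positive probability, pass repeatedly to a closed half that carries at least half of the mass, and take the common point of these intervals.

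\subsection{Smoothness of first order}

\begin{thm}\label{th:BV_first}
For every L\'evy process the following holds.
\begin{enumerate}[label=(\alph*)]
 \item For $a\in\RR$, one has $f_a(X_1)\in\DD$ if and only if $\sigma=0$ and $\EE\,\bar\nu(|X_1-a|)<\infty$.
 \item One has $f(X_1)\in\DD$ for all $f\in NBV$ if and only if
 \[
  \sigma=0\qquad\text{and}\qquad\sup_{a\in\RR}\EE\,\bar\nu(|X_1-a|)<\infty .
 \]
 In this case $m_1<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
The failure for $\sigma>0$ is known (see \cite[Section 3.4]{AS}) and can be seen as follows. The variable $X_1$ has a continuous positive density and $r_n\geq\sigma2^{-n}$, so $[f_a]_{3/4,\infty}=\infty$ by \eqref{eq:omega_a}. By Theorem \ref{th:criterion}(b), $f_a(X_1)\notin\BB^{3/4}_\infty\supseteq\DD$.

If $\sigma=0$ and $\nu(\RR)<\infty$, then all the conditions hold, by \eqref{eq:norm}. So let $\sigma=0$ and $\nu(\RR)=\infty$. Then $X_1$ has no atoms. Put
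\[
 I_+=\int_{(0,\infty)}\PP(a-x<X_1<a)\,\nu(\ud x),\quad J_+=\int_{(0,\infty)}\PP(a<X_1<a+x)\,\nu(\ud x),
\]
and let $I_-,J_-$ be the same quantities for $-X$ and $-a$. The integral in \eqref{eq:norm} for $f_a$ equals $I:=I_++I_-$, whereas
\begin{equation}\label{eq:IJ}
 \EE\,\bar\nu(|X_1-a|)=\int_\RR\PP(|X_1-a|<|x|)\,\nu(\ud x)=I+J_++J_- .
\end{equation}
We show that $J_+\le2I_++2$. Let $n(r)=\nu((r,\infty))$ and $N(r)=N((0,1]\times(r,\infty))$. Mecke's formula \cite{Mecke} states that
\[
 \EE\int_{(0,1]\times\RR}\Phi(X_1,x)N(\ud t,\ud x)=\int_\RR\EE\,\Phi(X_1+x,x)\,\nu(\ud x)
\]
for Borel functions $\Phi\geq0$. With $\Phi(y,x)=\one_{\{a<y<a+x\}}$ it gives the first of the identities
\[
 I_+=\EE\big[\one_{\{X_1>a\}}N(X_1-a)\big],\qquad J_+=\EE\big[\one_{\{X_1>a\}}n(X_1-a)\big],
\]
and the second is Fubini's theorem. Hence $J_+\le2I_++\EE M$, where
\[
 M=\sup_{r>0}\,(n(r)-2N(r))^+ .
\]
The process $(N(r))_{r>0}$ has the law of $(\Pi_{n(r)})_{r>0}$ for a standard Poisson process $\Pi$. Since $1-e^{-1}>\frac12$, the process $\exp(u/2-\Pi_u)$ is a supermartingale. The maximal inequality gives $\PP(M>y)\le e^{-y/2}$, so $\EE M\le2$.

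The same bound holds for $J_-$, and therefore
\[
 I\le\EE\,\bar\nu(|X_1-a|)\le3I+4 .
\]
This proves (a) and, with the first observation above, the necessity in (b). The sufficiency follows from \eqref{eq:norm}, \eqref{eq:mixture} and Minkowski's inequality. Finally, \eqref{eq:heavy} and \eqref{eq:IJ} give $\EE\,\bar\nu(|X_1-a_*|)\geq c_*m_1$.
\end{proof}

\subsection{Fractional smoothness}

For a random variable $Z\geq0$, the Lorentz quasi-norm $\|Z\|_{L_{2,q}}$ is the norm of $\lambda\,\PP(Z\geq\lambda)^{1/2}$ in $L_q((0,\infty),\ud\lambda/\lambda)$. For $q=2$ it is a constant multiple of $\|Z\|_2$.

\begin{thm}\label{th:BV_frac}
Let $\theta\in(0,1)$ and $q\in[1,\infty]$. For every L\'evy process the following holds.
\begin{enumerate}[label=(\alph*)]
 \item For $a\in\RR$, one has $f_a(X_1)\in\BB^\theta_q$ if and only if $\|h(|X_1-a|)^{\theta/2}\|_{L_{2,q}}<\infty$.
 \item One has $f(X_1)\in\BB^\theta_q$ for all $f\in NBV$ if and only if
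 \begin{equation}\label{eq:BVcond}
  \sup_{a\in\RR}\big\|h(|X_1-a|)^{\theta/2}\big\|_{L_{2,q}}<\infty .
 \end{equation}
 For $q=\infty$ this is equivalent to $\sup_{r>0}Q(r)h(r)^\theta<\infty$.
 \item Inequality \eqref{eq:universal} holds for all $f\in NBV$, with an absolute constant.
 \item Condition \eqref{eq:BVcond} implies $r^{1/2}h(r)^{\theta/2}\in L_q^*$. Under \ref{A1} the converse is true.
\end{enumerate}
\end{thm}

\begin{proof}
Minkowski's inequality and \eqref{eq:mixture} give $[f]_{\theta,q}\le\int[f_a]_{\theta,q}\,|\mu_f|(\ud a)$. By Theorem \ref{th:criterion}(a),
\begin{equation}\label{eq:BVupper}
 \|f(X_1)\|_{\BB^\theta_q}\le c\,\|f\|_{BV}\Big(1+\sup_a\,[f_a]_{\theta,q}\Big).
\end{equation}
If $r_n>0$, then $\omega_{f_a}(r_n)^2\le c_02^{-n}$ by \eqref{eq:omega_a} and Lemma \ref{lem:conc}. If $r_n=0$, then $\omega_{f_a}(r_n)=0$. Thus $[f_a]_{1/2,\infty}\le\sqrt{c_0}$, which proves (c).

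If $h(0)<\infty$, then every bounded $f(X_1)$ is in $\DD$ and all the conditions in (a), (b) and (d) hold. So let $h(0)=\infty$. Since $X_1$ has no atoms, \eqref{eq:omega_a} shows that, up to a factor $2$,
\[
 \omega_{f_a}(r_n)^2\sim\PP(|X_1-a|\le r_n)=\PP\big(h(|X_1-a|)^{\theta/2}\geq2^{n\theta}\big).
\]
Discretizing the Lorentz quasi-norm at the points $\lambda=2^{n\theta}$ and using Theorem \ref{th:criterion}(a),(b), we get
\[
 1+\big\|h(|X_1-a|)^{\theta/2}\big\|_{L_{2,q}}\sim1+[f_a]_{\theta,q}\sim1+\|f_a(X_1)\|_{\BB^\theta_q}
\]
with constants depending only on $(\theta,q)$. This proves (a). The equivalence in (b) follows from the closed graph argument and \eqref{eq:BVupper}. The form for $q=\infty$ follows from
\[
 \big\|h(|X_1-a|)^{\theta/2}\big\|_{L_{2,\infty}}^2=\sup_{r>0}h(r)^\theta\,\PP(|X_1-a|\le r).
\]

For (d), \eqref{eq:heavy} gives $\omega_{f_{a_*}}(r_n)^2\geq c_*r_n/2$ for large $n$. Under \ref{A1} we have $\omega_{f_a}(r_n)^2\le c\,r_n$ for all $a$ and $n$. It remains to apply Lemma \ref{lem:forms} with $\alpha=\frac12$.
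\end{proof}

\begin{rmk}
By (d), under \ref{A1} the classes $NBV$ and $C_b^{1/2}$ are mapped into exactly the same spaces $\BB^\theta_q$, and Remark \ref{rmk:cases} applies with $\alpha=\frac12$.

If $X$ is symmetric, the conditions can be read off from $\psi$ without \ref{A1}. Then $\psi\geq0$ and, with absolute constants,
\begin{equation}\label{eq:sym}
 Q(r)\sim\PP(|X_1|\le r)\sim r\int_0^{1/r}e^{-\psi(u)}\,\ud u ,
\end{equation}
so that only $a=0$ has to be checked. The upper bound for $Q$ is Esseen's inequality \eqref{eq:esseen}. The lower bound follows from
\[
 \PP(|X_1|\le r)\geq\EE\Big(1-\frac{|X_1|}r\Big)^+=\frac r{2\pi}\int_\RR\Big(\frac{\sin(ur/2)}{ur/2}\Big)^2e^{-\psi(u)}\,\ud u .
\]
\end{rmk}

\section{Sharpness of the conditions}\label{sec:sharp}

We first show that $(1/2,\infty)$ is the best order of smoothness for $NBV$ that an integrability condition on the small jumps can guarantee, unless that condition makes $\nu$ finite.

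\begin{thm}\label{th:sharp}
Let $\chi:(0,1]\to[0,\infty)$ be nondecreasing with $\chi(0+)=0$. There is a symmetric pure jump L\'evy process with jumps bounded by $1$ which satisfies $\int\chi(|x|)\nu(\ud x)<\infty$, \ref{A2} and \ref{A3}, and for which
\[
 \one_{[0,\infty)}(X_1)\notin\BB^{1/2}_q\qquad\text{for every }q<\infty .
\]
\end{thm}

With $\chi(r)=1/\log(e/r)$ one has $m_\xi<\infty$ for all $\xi>0$, yet the indicator lies neither in $\DD$ nor in any $\BB^\theta_q$ with $\theta>\frac12$. In particular, \ref{A1} cannot be dropped from \cite[Theorems 6(a) and 7(a)]{L20} or from Theorem \ref{th:BV_frac}(d).

\begin{proof}
Let $\Lambda_0=0$ and $d_0=1$. For $j\geq1$ choose an integer $k_j\geq je^{j\Lambda_{j-1}}$ and put $\lambda_j=4^{k_j}$ and $\Lambda_j=\Lambda_{j-1}+\lambda_j$. Then choose $d_j>0$ so small that
\[
 b_j:=2^{k_j}d_j\le d_{j-1}/4\qquad\text{and}\qquad\lambda_j\chi(d_j)\le2^{-j}.
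\]
Let $\nu_j$ be the uniform measure of mass $\lambda_j$ on $[-d_j,d_j]$, and let $\nu=\sum_{j\geq1}\nu_j$ and $\gamma=\sigma=0$. Then $\int\chi(|x|)\nu(\ud x)\le1$. Since $\int x^2\nu_j(\ud x)=b_j^2/3$ and $b_{j+1}\le b_j/4$, we have
\begin{equation}\label{eq:tailvar}
 \sum_{i\geq j}\int x^2\nu_i(\ud x)\le b_j^2/2 .
\end{equation}
So $\nu$ is a L\'evy measure, and $\psi(u)\le2\Lambda_{j-1}+1$ for $|u|\le1/b_j$. By \eqref{eq:sym},
\[
 \PP(|X_1|\le r)\geq c\,e^{-2\Lambda_{j-1}}\,r/b_j\qquad\text{for }0<r\le b_j .
\]
Let $0\le n<k_j$ and $r=2^{-n-1}b_j$. Then $r\geq d_j$, so $h(r)\geq b_j^2/(3r^2)\geq4^n$ and $r\le r_n$. With \eqref{eq:omega_a} we get $2^{n/2}\omega_{f_0}(r_n)\geq c\,e^{-\Lambda_{j-1}}$, where $c$ is absolute. Consequently
\[
 [f_0]_{1/2,q}^q\geq c^q\,k_j\,e^{-q\Lambda_{j-1}}\geq c^qj\qquad\text{for all }j\geq q,
\]
and $f_0(X_1)\notin\BB^{1/2}_q$ by Theorem \ref{th:criterion}(b).

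The measure $\nu$ is infinite and absolutely continuous, so every $X_t$ with $t>0$ has a density $p_t$ \cite[Theorem 27.7]{Sato}. For $t\le1$ write $X_t=Z+Z'$ in law, with $Z$ compound Poisson with L\'evy measure $t\nu_1$ and $Z'$ independent of $Z$ and centered. By \eqref{eq:tailvar}, $\Var Z'\le d_1^2/32$, hence $\PP(|Z'|\le d_1/2)\geq\frac12$. The event that $Z$ consists of exactly one jump yields $p_t\geq t\lambda_1e^{-t\lambda_1}/(4d_1)$ a.e.\ on $[-d_1/2,d_1/2]$. This gives \ref{A2} and \ref{A3}.
\end{proof}

Next we show that \ref{C} cannot be omitted from Theorem \ref{th:criterion}(c), nor be replaced by the density assumptions.

\begin{thm}\label{th:nonmonotone}
There is a pure jump L\'evy process satisfying \ref{A1}--\ref{A3} such that, for every $(\theta,q)$, some bounded continuous function $f$ has $f(X_1)\in\BB^\theta_q$ and $[f]_{\theta,q}=\infty$.
\end{thm}

\begin{proof}
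Let $\gamma=\sigma=0$ and $\nu(\ud x)=|x|^{-3/2}\ud x+\sum_{i\geq1}2^{i!}\delta_{2^{-i!}}(\ud x)$. Then
\[
 \frac1{\log|u|}\int\sin^2(ux)\,\nu(\ud x)\to\infty\qquad\text{as }|u|\to\infty,
\]
which implies \ref{A1}--\ref{A3} by \cite[Lemma 2]{L20}. Let $u_j=2\pi2^{j!}$. The atoms with $i\le j$ do not contribute to $\re\psi(u_j)$, and the other atoms contribute at most $\frac12u_j^2\sum_{i>j}2^{-i!}\le4\pi^2$. Thus
\[
 \re\psi(u_j)\le c\,u_j^{1/2},\qquad\text{whereas}\qquad h(1/u_j)\geq2^{j!}=u_j/(2\pi).
\]
Let $E$ be the Banach space of bounded continuous functions $f$ with $f(X_1)\in\BB^\theta_q$, normed by $\|f\|_E=\|f\|_\infty+\|f(X_1)\|_{\BB^\theta_q}$. Suppose that $[\,\cdot\,]_{\theta,q}$ is finite on $E$. It is a supremum of continuous seminorms, so $[f]_{\theta,q}\le c\|f\|_E$ by the uniform boundedness principle.

For $f=\cos(u_j\,\cdot)$ and $f=\sin(u_j\,\cdot)$, formula \eqref{eq:norm} gives $\|f(X_1)\|_{\DD}^2\le1+2\re\psi(u_j)$. The interpolation inequality $\|F\|_{\BB^\theta_q}\le c\|F\|_2^{1-\theta}\|F\|_{\DD}^\theta$ then yields $\|f\|_E\le c\,u_j^{\theta/4}$. On the other hand, one of the two functions has $\omega_f(1/u_j)\geq|e^i-1|/2$. If $4^n\le h(1/u_j)<4^{n+1}$, then $r_n\geq1/u_j$, so this function has $[f]_{\theta,q}\geq c\,u_j^{\theta/2}$. Letting $j\to\infty$ gives a contradiction.
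\end{proof}

\subsection{Processes of stable type}

\begin{cor}\label{cor:stable}
Suppose that $h(r)\sim r^{-\beta}$ on $(0,1]$ for some $\beta\in(0,2]$. Then for every bounded Borel function $f$
\[
 f(X_1)\in\BB^\theta_q\quad\text{if and only if}\quad r^{-\beta\theta/2}\omega_f(r)\in L_q^* .
\]
\end{cor}

\begin{proof}
There is $\varepsilon\in(0,1)$ with $h(\varepsilon r)\geq2h(r)$ for $r\le1$. Since $h(\varepsilon r)\le\varepsilon^{-2}\Gamma(r)+h(r)$, we get $h\le\varepsilon^{-2}\Gamma$ on $(0,1]$. So \ref{C} holds by Lemma \ref{lem:feller}. Moreover $r_n\sim2^{-2n/\beta}$ and $\omega_f$ is bounded and nondecreasing, so the stated condition is equivalent to $[f]_{\theta,q}<\infty$. Apply Theorem \ref{th:criterion}(a),(c).
\end{proof}

The corollary applies with $\beta=2$ whenever $\sigma>0$. It applies with $\beta<2$ whenever $\sigma=0$ and $\bar\nu(r)\sim r^{-\beta}$ near $0$. This includes stable and tempered stable processes, and $\nu$ need not be symmetric or absolutely continuous.

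\begin{rmk}
Let $\sigma=0$ and $\bar\nu(r)\sim r^{-\beta}(\log(1/r))^{-\eta}$ near $0$, where $2\alpha<\beta<2$ and $\eta\in\RR$. All these processes have Blumenthal--Getoor index $\beta$. At the critical value $\theta=2\alpha/\beta$, Theorem \ref{th:H_frac} shows that $C_b^\alpha$ is mapped into $\BB^\theta_\infty$ if and only if $\eta\geq0$, and into $\BB^\theta_q$ with $q<\infty$ if and only if $\eta>2/(\theta q)$.
\end{rmk}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
Esseen's inequality \cite{Esseen} states that every real random variable $Y$ satisfies, with an absolute constant,
\begin{equation}\label{eq:esseen}
 \sup_a\PP(|Y-a|\le r)\le c\,r\int_{-1/r}^{1/r}|\EE e^{iuY}|\,\ud u .
\end{equation}
By scaling we may take $r=1$, and we may assume $\lambda:=sh(1)>0$. Let $k_0(u)=u^2/2$ and $k_x(u)=(1-\cos ux)/(x^2\wedge1)$ for $x\neq0$. Then $s\re\psi(u)=\lambda\int k_x(u)\,\tau(\ud x)$ for the probability measure $\tau=(\sigma^2\delta_0+(x^2\wedge1)\nu)/h(1)$. By Jensen's inequality,
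\[
 \int_{-1}^1e^{-s\re\psi(u)}\ud u\le\sup_x\int_{-1}^1e^{-\lambda k_x(u)}\ud u .
\]
For $|x|\le1$ and $|u|\le1$ we have $k_x(u)\geq u^2/3$, so the last integral is at most $c\lambda^{-1/2}$. For $|x|>1$ it equals $|x|^{-1}\int_{-|x|}^{|x|}e^{-\lambda(1-\cos y)}\ud y$. By periodicity this is at most $c\int_{-\pi}^\pi e^{-\lambda(1-\cos y)}\ud y\le c\lambda^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:forms}]
(i)$\Rightarrow$(ii). The intervals $(r_n/2,r_n]$ with $r_n>0$ are disjoint, and all but finitely many lie in $(0,1)$. On each of them $r^\alpha h(r)^{\theta/2}\geq2^{-\alpha}2^{n\theta}r_n^\alpha$.

(ii)$\Rightarrow$(i). We have $h<1$ on $(r_0,\infty)$ and $h<4^{n+1}$ on $(r_{n+1},r_n]$. These sets cover $(0,\infty)$, and the norm of $r^\alpha$ in $L_q((0,r_n],\ud r/r)$ is at most $c\,r_n^\alpha$.

Since $h$ and $\bar\nu$ are monotone, the $L_q^*$-conditions in (i) and (iv) are equivalent to the corresponding $\ell_q$-conditions along $r=2^{-k}$. Thus (i) implies (iii). If $\theta>\alpha$, then (i) also implies (iv), because $h(r)\geq\sigma^2r^{-2}+\bar\nu(r)$.

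For the converses, splitting $\nu$ into dyadic shells gives
\[
 h(2^{-k})\le\bar\nu(1)+4\sum_{j=0}^k\Gamma(2^{-j}),\qquad\text{and, if }\sigma=0,\qquad h(2^{-k})\le4\sum_{j\geq k}4^{k-j}\bar\nu(2^{-j}).
\]
As $t\mapsto t^{\theta/2}$ is subadditive, $2^{-\alpha k}h(2^{-k})^{\theta/2}$ is bounded by
\[
 c\,2^{-\alpha k}+2\sum_{j=0}^k2^{-\alpha(k-j)}\,2^{-\alpha j}\Gamma(2^{-j})^{\theta/2}
\]
and, if $\sigma=0$, also by
\[
 2\sum_{j\geq k}2^{-(\theta-\alpha)(j-k)}\,2^{-\alpha j}\bar\nu(2^{-j})^{\theta/2}.
\]
Young's inequality yields (iii)$\Rightarrow$(i) and, for $\theta>\alpha$, (iv)$\Rightarrow$(i).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:feller}]
We split off the small jumps, as in \cite{SSW}. Let $\delta=2/A$. By \eqref{eq:Gamma}, $h'(r)\le-\delta h(r)/r$ a.e.\ on $(0,R_0]$. Hence $h(r/\lambda)\geq\lambda^\delta h(r)$ for $r\le R_0$ and $\lambda\geq1$, and $h(0)=\infty$.

Let $s_0=\min\{1,1/h(R_0)\}$. For $s\le s_0$ choose $R\le R_0$ with $sh(R)=1$. Write $X_s=RU+Z'$, where $RU$ consists of the Gaussian part and the compensated jumps of size at most $R$, and $Z'$ is independent of $U$. The variable $U$ is infinitely divisible and centered, with variance $s\Gamma(R)\le1$. So its characteristic function $\varphi$ satisfies $|\varphi'(u)|\le|u||\varphi(u)|$. For $|u|\geq1$, the bound $1-\cos y\geq y^2/3$ on $[-1,1]$ gives
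\[
 |\varphi(u)|\le\exp\big(-\tfrac s3\,\Gamma(R/|u|)\big)\le\exp\big(-|u|^\delta/(3A)\big).
\]
Thus $U$ has a smooth density $p$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
 \Big(\int|p'|\Big)^2\le\pi\int(1+x^2)p'(x)^2\,\ud x=\frac12\int\big(|u\varphi(u)|^2+|(u\varphi(u))'|^2\big)\ud u\le c_A^2,
\]
where $c_A$ depends only on $A$. Consequently $d_{TV}(X_s,X_s+z)\le c_A|z|/(2R)$.

If $sh(|z|)\geq1+c_A^2$, then $|z|<R$. Since $r^2h(r)$ is nondecreasing, this gives $c_A^2\le sh(|z|)\le(R/|z|)^2$, so the distance is at most $\frac12$. For arbitrary $s\in(0,1]$ we apply this at time $s_0s$ and use that $d_{TV}(X_t,X_t+z)$ is nonincreasing in $t$. Hence \ref{C} holds with $L=(1+c_A^2)/s_0$.
\end{proof}

\end{document}
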